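\documentclass[12pt,centertags,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\supp}{{\rm supp}}
\newcommand{\loc}{{loc}}
\newcommand{\ddc}{{dd^c}}
\newcommand{\Leb}{{\rm Leb}}
\newcommand{\FS}{{\rm FS}}
\newcommand{\Mand}{\mathscr{M}}
\newcommand{\Rc}{\mathscr{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}

\title[The Mandelbrot set as a shadow: a short proof]{A short proof that the Mandelbrot set is the shadow of a Julia set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berteloot and Dinh showed that the bifurcation locus of the quadratic family is the projection of the support of a Green $(2,2)$-current in dimension three. We give a short proof of their theorem, based on one integration by parts on a Riemann surface and on the equidistribution of preimages in one variable. The argument also shows that the lifted preimages of almost every line converge to this current.
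\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{s:intro}

The quadratic polynomials $p_c(z):=z^2+c$ can be gathered into a single map
$$F:\CC^2\to\CC^2,\qquad F(c,z):=(c,p_c(z)),$$
whose differential records how orbits move with the parameter. Berteloot and Dinh \cite{BD} discovered that the bifurcations of the family can be read from the action of $F$ on tangent directions. The purpose of this paper is to give a simpler proof of their result. General accounts of the potential theory of bifurcations can be found in \cite{Be,Du}.

We first recall the setting. Let $X:=\PP{\rm T}\PP^2$ be the space of tangent directions of $\PP^2$, with its projection $\Pi:X\to\PP^2$. The differential of $F$ induces a rational self-map $\widehat F$ of $X$. The \emph{Green function} of $p_c$ and the \emph{Mandelbrot set} are
\begin{equation} \label{e:Green}
g_c(z):=\lim_{n\to\infty}2^{-n}\ln^+|p_c^n(z)| \quad\text{and}\quad \Mand:=\{c\in\CC\;\colon\; g_c(0)=0\}.
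\end{equation}
With $\ddc:=\frac{i}{\pi}\partial\overline\partial$, the equilibrium measures of the Julia set of $p_c$ and of $\Mand$ are the probability measures
$$\mu_c:=\ddc g_c \quad\text{and}\quad m:=\ddc g_c(c)=2\,\ddc g_c(0).$$
The support of $m$ is the boundary of $\Mand$, which is the bifurcation locus, see \cite{Be,CG}. Placing $\mu_c$ on the line $\{c\}\times\CC$, we obtain a probability measure on $\PP^2$ and a closed positive $(2,2)$-current on $X$:
$$\mu:=\int\mu_c\,dm(c) \quad\text{and}\quad \Rc:=\Pi^*(\mu).$$
The support of $\Rc$ projects onto the boundary of $\Mand$. The following theorem exhibits this support as a Julia set of $\widehat F$.

\begin{theorem}[Berteloot--Dinh] \label{t:main}
Every smooth closed $(2,2)$-form $\Omega$ on $X$ satisfies
$$\lim_{n\to\infty}\frac{1}{n2^n}(\widehat F^n)^*(\Omega)=\lambda_\Omega\Rc, \quad\text{where}\quad \lambda_\Omega:=\frac12\int_X\Omega\wedge\Pi^*(\omega_\FS),$$
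the limit being taken in the sense of currents. In particular, $\lambda_\Omega$ is determined by the class of $\Omega$ in $H^{2,2}(X,\CC)$.
\end{theorem}

We will obtain it by averaging the next statement, which is a special case of the equidistribution of curves proposed in \cite[Problem 1]{BD}.

\begin{theorem} \label{t:lines}
For Lebesgue almost every $(a,b)\in\CC^2$, the lifts $\widehat Z_n$ to $X$ of the curves $Z_n:=\{(c,z)\in\CC^2\;\colon\;p_c^n(z)=ac+b\}$ satisfy
$$\lim_{n\to\infty}\frac{2}{n2^n}[\widehat Z_n]=\Rc.$$
\end{theorem}

Thus the curvature of the preimages of a line concentrates on the support of $\mu$. See \cite{dT} for a related concentration of genus for endomorphisms of $\PP^2$, and \cite{GV} for another use of a tangent map in an equidistribution problem.

Let us compare the two proofs. In both, the limit currents have the form $\Pi^*(\nu)$ and the difficulty is to identify the measure $\nu$. In \cite{BD}, the vertical tangencies of $Z_n$ are shown to equidistribute towards $\mu$. Since slicing of currents is not continuous, this only gives an inequality between $\nu$ and $\mu$ on plurisubharmonic functions. Obtaining that inequality and turning it into an equality requires estimates on inverse branches, the slicing theory of horizontal-like currents, and a study of a pre-order on measures through the theorems of Hahn--Banach and Choquet. We replace all of this by two observations.

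\begin{enumerate}
\item If we only test against functions of $c$, the curvature of $Z_n$ and its vertical tangencies differ by a term controlled by the area of $Z_n$. This area is $2^n$, which is negligible compared with $n2^n$. So $\nu$ projects to $m$ (Proposition \ref{p:curve} and Lemma \ref{l:limit}).
\item Off the critical line $\{z=0\}$, the measure $\nu$ is the normalized pull-back of another limit measure. As this line projects injectively to the parameter space, the first observation forces the same relation to hold on it. The equidistribution of preimages for $p_c$ then gives $\nu=\mu$ (Proposition \ref{p:unique}).
\end{enumerate}

Several ideas are taken from \cite[Sections 4 and 5]{BD}: the cohomological reduction to an average of lifted lines, the verticality of the limits, the potential of the vertical tangencies, and the use of shifted subsequences together with the equidistribution of preimages. We prove what we need of them, and no statement of \cite{BD} is assumed. Besides the facts recalled above, our only input from dynamics is the classical Theorem \ref{t:equi}, which is also used in \cite{BD}. In particular, holomorphic motions and the components of the interior of $\Mand$ play no role. For standard facts on currents, see \cite{De}.

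\medskip\noindent
{\bf Notation.} We write $\pi(c,z):=c$ and $\DD_r:=\{|c|<r\}$. A tangent direction at $x\in\PP^2$ determines a line $L$ through $x$. So $X$ is the set of pairs $(x,L)\in\PP^2\times\check\PP^2$ with $x\in L$, where $\check\PP^2$ is the dual plane. Let $\check\Pi:X\to\check\PP^2$ be the second projection. The line $z=ac+b$ has affine coordinates $(a,b)$ in $\check\PP^2$. Denoting by $s$ the slope $dz/dc$ of a direction, we get a chart $\CC^3$ of $X$ in which
\begin{equation} \label{e:chart}
\check\Pi(c,z,s)=(s,z-sc) \quad\text{and}\quad \widehat F(c,z,s)=(c,\,z^2+c,\,2zs+1).
\end{equation}
The \emph{lift} $\widehat Z$ of an algebraic curve $Z$ is the closure in $X$ of the set of its tangent directions at regular points. For a line $L$, we have $\widehat L=\check\Pi^{-1}(L)$.

On both planes, $\omega_\FS=\frac12\ddc\ln(1+\|\cdot\|^2)$ is the Fubini--Study form. We set
$$\alpha:=\Pi^*(\omega_\FS),\qquad \beta:=\check\Pi^*(\omega_\FS),\qquad \omega_X:=\alpha+\beta.$$
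Masses of currents on $X$ are computed with the K\"ahler form $\omega_X$. Each of the maps $\Pi,\check\Pi$ sends the fibers of the other isomorphically onto lines. Hence $\beta$ has integral $1$ on the fibers of $\Pi$, and $\alpha$ has integral $1$ on those of $\check\Pi$. Roots of polynomials are always counted with multiplicity.

\section{Approximation of the Green function} \label{s:Green}

We need one property of the Green function of $\Mand$. It holds for every $(a,b)$ by \cite[Lemma 2.1]{BD}, but almost every $(a,b)$ is enough for us. This weaker form follows from a summation argument familiar in value distribution theory, compare \cite{RS}.

\begin{lemma} \label{l:Green}
For almost every $(a,b)\in\CC^2$, the functions
$$\varphi_k(c):=2^{-k}\ln|p_c^k(0)-ac-b|$$
tend to $g_c(0)$ in $L^1_\loc(\CC)$.
\end{lemma}

\proof
Fix an integer $r\geq1$. The function $\ln^+|z^2+c|-2\ln^+|z|$ is bounded on $\DD_r\times\CC$, so the limit in \eqref{e:Green} is uniform there. It is therefore enough to show that
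$$\epsilon_k(a,b):=\int_{\DD_r}\big|\varphi_k(c)-2^{-k}\ln^+|p_c^k(0)|\big|\,d\Leb(c)$$
tends to $0$ for almost every $(a,b)\in\DD_r^2$. The integral
$$\int_{\DD_r}\big|\ln|w-ac-b|-\ln^+|w|\big|\,d\Leb(b)$$
is bounded uniformly in $a,c\in\DD_r$ and $w\in\CC$. Indeed, for large $w$ the integrand is bounded, and for bounded $w$ we use the local integrability of the logarithm. Taking $w=p_c^k(0)$, we see that the integral of $\epsilon_k$ on $\DD_r^2$ is $O(2^{-k})$. So $\sum\epsilon_k$ is finite almost everywhere.
\endproof

\section{Some measure theoretic tools} \label{s:tools}

In this section we characterize $\mu$ by its projection and an invariance property, and we recall how to recognize the currents of the form $\Pi^*(\nu)$. We start from Brolin's theorem \cite{Br}, in the uniform version due to Freire--Lopes--Ma\~n\'e and Lyubich. The condition $c\neq0$ ensures that $\infty$ is the only exceptional point of $p_c$.

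\begin{theorem}[\cite{FLM,Ly}] \label{t:equi}
Fix $c\neq0$ and a continuous function $\phi$ on $\CC$. Then
$$\lim_{N\to\infty}2^{-N}\sum_{p_c^N(z)=w}\phi(z)=\langle\mu_c,\phi\rangle$$
uniformly for $w$ in any compact subset of $\CC$.
\end{theorem}

If $\phi$ is a continuous function on $\CC^2$, so is
$$\Lambda\phi(c,w):=\frac12\sum_{p_c(z)=w}\phi(c,z).$$
The pull-back of a compactly supported measure $\nu$ is defined by $\langle F^*(\nu),\phi\rangle:=2\langle\nu,\Lambda\phi\rangle$. On $\{z\neq0\}$, where $F$ is locally biholomorphic, this is the usual pull-back of currents.

\begin{proposition} \label{p:unique}
Let $(\nu_N)_{N\geq0}$ be positive measures supported by a fixed compact subset of $\CC^2$. Assume that for every $N$
\begin{enumerate}
\item[(i)] $\pi_*(\nu_N)=m$;
\item[(ii)] $\nu_N=\frac12F^*(\nu_{N+1})$ on $\{z\neq0\}$.
\end{enumerate}
Then $\nu_0=\mu$.
\end{proposition}

\proof
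By (ii), the signed measure $\nu_N-\frac12F^*(\nu_{N+1})$ is carried by the line $\{z=0\}$. Since $\Lambda$ fixes the functions of $c$ alone, (i) shows that its image by $\pi$ is $m-m=0$. But $\pi$ maps this line homeomorphically onto $\CC$. So the signed measure vanishes, and (ii) holds on all of $\CC^2$.

Let $\phi$ be a bounded continuous function on $\CC^2$. By induction, $\langle\nu_0,\phi\rangle=\langle\nu_N,\Lambda^N\phi\rangle$. Choose $R$ such that $|z|\leq R$ on the supports of all the $\nu_N$. Using (i) again, we get
$$|\langle\nu_0-\mu,\phi\rangle|\leq\int\sup_{|w|\leq R}\big|\Lambda^N\phi(c,w)-\langle\mu_c,\phi(c,\cdot)\rangle\big|\,dm(c).$$
The integrand is at most $2\|\phi\|_\infty$. By Theorem \ref{t:equi}, it tends to $0$ for each $c\neq0$, hence for each $c$ in the support of $m$. We conclude by dominated convergence.
\endproof

The next lemma is well known, compare \cite[Lemma 3.3]{DS}.

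\begin{lemma} \label{l:vertical}
Let $T$ be a closed positive $(2,2)$-current on $X$ with $\langle T,\alpha\rangle=0$. Then $T=\Pi^*(\nu)$, where $\nu:=\Pi_*(T\wedge\beta)$.
\end{lemma}

\proof
Take local coordinates $(x_1,x_2,t)$ in which $\Pi=(x_1,x_2)$. By positivity, we have $T\wedge i\,dx_j\wedge d\overline x_j=0$ for $j=1,2$. The Cauchy--Schwarz inequality then gives $T\wedge dx_j=T\wedge d\overline x_j=0$. So $T=h\,i\,dx_1\wedge d\overline x_1\wedge i\,dx_2\wedge d\overline x_2$ for a positive distribution $h$, which is independent of $t$ because $dT=0$. As the fibers of $\Pi$ are connected, $T=\Pi^*(\nu)$ for some positive measure $\nu$. The formula for $\nu$ holds because $\beta$ has integral $1$ on each fiber.
\endproof

\section{Cohomological reduction} \label{s:coh}

We show here that it suffices to prove Theorem \ref{t:main} for $\Omega=\beta^2$.

Recall that the pull-back of a smooth form by $\widehat F^n$ is obtained by pulling it back to the graph of $\widehat F^n$ and pushing the result to $X$. This operation preserves positivity and commutes with $\partial$ and $\overline\partial$. It produces a form with $L^1$ coefficients, equal to the ordinary pull-back wherever $\widehat F^n$ is holomorphic. So its integrals can be computed on any dense Zariski open set.

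Since $X$ is a projectivized rank $2$ vector bundle over $\PP^2$, the Leray--Hirsch theorem gives $\dim H^4(X,\CC)=2$. Moreover,
$$\alpha^3=\beta^3=0 \quad\text{and}\quad \int_X\alpha^2\wedge\beta=\int_X\alpha\wedge\beta^2=1.$$
Hence the classes of $\alpha^2$ and $\beta^2$ form a basis of this space. By the $\ddc$-lemma, every smooth closed $(2,2)$-form can be written as
\begin{equation} \label{e:decomp}
\Omega=\Big(\int_X\Omega\wedge\beta\Big)\alpha^2+\Big(\int_X\Omega\wedge\alpha\Big)\beta^2+\ddc\theta
\end{equation}
with a smooth $(1,1)$-form $\theta$.

\begin{lemma} \label{l:mass}
The currents $(\widehat F^n)^*(\alpha^2)$ and $(\widehat F^n)^*(\omega_X)$ have mass $O(2^n)$.
\end{lemma}

\proof
The first current is $\Pi^*\big((F^n)^*(\omega_\FS^2)\big)$. Its mass is the topological degree $2^n$ of $F^n$.

By \eqref{e:decomp}, $\omega_X^2$ is cohomologous to $3(\alpha^2+\beta^2)$. So the mass of the second current is
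$$3\int_X(\widehat F^n)^*(\omega_X)\wedge(\alpha^2+\beta^2).$$
By Fubini's theorem, it is enough to bound the integral of $(\widehat F^n)^*(\omega_X)$ on a generic fiber of $\Pi$ or of $\check\Pi$. Such a fiber is an affine line in the chart \eqref{e:chart}. In this chart $\widehat F$ and $\check\Pi$ are polynomial of degree $2$, so $\Pi\circ\widehat F^n$ and $\check\Pi\circ\widehat F^n$ have degree at most $2^{n+1}$. Finally, the pull-back of $\omega_\FS$ by a polynomial map $\CC\to\CC^2$ of degree $d$ has integral $d$. This gives the bound $2^{n+2}$ on each such fiber.
\endproof

\begin{proposition} \label{p:reduction}
For every smooth closed $(2,2)$-form $\Omega$ on $X$, we have
$$\lim_{n\to\infty}\frac1{n2^n}(\widehat F^n)^*(\Omega-2\lambda_\Omega\beta^2)=0.$$
\end{proposition}

\proof
The coefficient of $\beta^2$ in \eqref{e:decomp} is $2\lambda_\Omega$. The form $\theta$ is a linear combination of smooth forms lying between $0$ and $\omega_X$. By Lemma \ref{l:mass}, the currents $\frac1{n2^n}(\widehat F^n)^*(\alpha^2)$ and $\frac1{n2^n}(\widehat F^n)^*(\theta)$ tend to $0$. So does the $\ddc$ of the latter.
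\endproof

\section{Proof of the main results} \label{s:proof}

Fix $(a,b)\in\CC^2$ with $a\neq1$ such that the conclusion of Lemma \ref{l:Green} holds and $b$ is a regular value of all the polynomials
$$q_n(c,z):=p_c^n(z)-ac,\qquad n\geq1.$$
By Sard's theorem, almost every $(a,b)$ has these properties. Then $Z_n=\{q_n=b\}$ is a smooth affine curve of degree $2^n$. If $|z|>|c|+2$, we have $|p_c(z)|>|z|$ and hence $|p_c^n(z)|>|z|$. It follows that
\begin{equation} \label{e:W}
Z_n\subset W:=\big\{(c,z)\in\CC^2\;\colon\;|z|\leq(1+|a|)|c|+|b|+2\big\}.
\end{equation}
Note that $W$ is independent of $n$ and that $\pi$ is proper on $W$.

The vertical tangencies of $Z_n$ are counted by the classical formula for the discriminant of an iterate.

\begin{lemma} \label{l:disc}
For all $c,w\in\CC$, we have
$$\prod_{p_c^n(z)=w}(p_c^n)'(z)=2^{n2^n}\prod_{k=1}^n\big(p_c^k(0)-w\big)^{2^{n-k}}.$$
\end{lemma}

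\proof
The chain rule gives $(p_c^n)'(z)=2^n\prod_{k=1}^np_c^{n-k}(z)$. When $z$ runs over the roots of $p_c^n-w$, the point $p_c^{n-k}(z)$ runs $2^{n-k}$ times over the roots of $p_c^k-w$. The last polynomial is monic of even degree, so the product of its roots is $p_c^k(0)-w$.
\endproof

Since $a\neq1$, the polynomial $p_c^k(0)-ac-b$ has degree $2^{k-1}$ in $c$. So, for $w=ac+b$, the above product is a polynomial of degree $n2^{n-1}$ in $c$. In particular, $\partial_zq_n=(p_c^n)'(z)$ has finitely many zeros on $Z_n$, and $\pi:Z_n\to\CC$ is a ramified covering of degree $2^n$. We come to the key estimate.

\begin{proposition} \label{p:curve}
The curves $\widehat Z_n$ have the following properties.
\begin{enumerate}
\item[(1)] We have $\int_{\widehat Z_n}\alpha=2^n$ and $\int_{\widehat Z_n}\beta\leq n2^{n-1}+2^n$.
\item[(2)] For every smooth function $\chi$ with compact support in $\CC$, we have
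$$\int_{\widehat Z_n}\chi(c)\,\beta=2^n\sum_{k=1}^n\int_\CC\varphi_k\,\ddc\chi+O(2^n).$$
\end{enumerate}
\end{proposition}

\proof
Let $S$ be the normalization of $\widehat Z_n$. It is the compact Riemann surface, possibly disconnected, obtained by adding finitely many points to $Z_n$. The functions $c$, $z$ and $s=dz/dc$ are meromorphic on $S$ and, by \eqref{e:W}, the added points are the poles of $c$. By \eqref{e:chart} and the Poincar\'e--Lelong formula, we have on $S$
\begin{equation} \label{e:PL}
\beta=[D]+\ddc u \quad\text{with}\quad u:=\tfrac12\ln\big(1+|s|^2+|z-sc|^2\big).
\end{equation}
Here $D$ is the effective divisor whose multiplicity at each point is the larger of the pole orders of $s$ and $z-sc$. Write $D=D_0+D_\infty$, with $D_0$ supported by $Z_n$ and $D_\infty$ by $S\setminus Z_n$.

On $Z_n$ we have $s=-\partial_cq_n/\partial_zq_n$, and these two derivatives have no common zero. So $[D_0]=\ddc\ln|\partial_zq_n|$ on $Z_n$. Pushing forward by $\pi$ and using Lemma \ref{l:disc}, we get
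\begin{equation} \label{e:D0}
\pi_*[D_0]=2^n\sum_{k=1}^n\ddc\varphi_k \quad\text{and}\quad \deg D_0=n2^{n-1}.
\end{equation}

(1) The integral of $\alpha$ is the degree of $Z_n$. By \eqref{e:PL}, the integral of $\beta$ is $\deg D$, so we only have to bound $\deg D_\infty$. Consider a pole of $c$ of order $e$. By \eqref{e:W}, $z$ has a pole of order at most $e$ there. Hence $s=dz/dc$ is holomorphic at this point, and $z-sc$ has a pole of order at most $e$. The orders $e$ add up to $2^n$, and so $\deg D_\infty\leq2^n$.

\smallskip

(2) The function $\chi(c)$ is smooth on $S$ and vanishes near $S\setminus Z_n$. By \eqref{e:PL} and \eqref{e:D0}, the error term is $\int_{Z_n}u\,\pi^*(\ddc\chi)$. By \eqref{e:W}, this integral only involves the fixed compact set $W\cap\pi^{-1}(\supp\,\chi)$. On this set, for a constant $A$ independent of $n$,
$$0\leq u\leq A(1+|s|^2),\qquad |\ddc\chi|\leq A\,i\,dc\wedge d\overline c,\qquad i\,dc\wedge d\overline c+i\,dz\wedge d\overline z\leq A\,\omega_\FS.$$
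Since $dz=s\,dc$ along $Z_n$, we have $(1+|s|^2)\,i\,dc\wedge d\overline c=i\,dc\wedge d\overline c+i\,dz\wedge d\overline z$ there. Therefore,
$$\Big|\int_{Z_n}u\,\pi^*(\ddc\chi)\Big|\leq A^3\int_{Z_n}\omega_\FS=A^32^n,$$
which is the required bound.
\endproof

Define the closed positive currents $T_n:=\frac{2}{n2^n}[\widehat Z_n]$. Proposition \ref{p:curve}(1) reads
\begin{equation} \label{e:Tn}
\langle T_n,\alpha\rangle=\frac2n \quad\text{and}\quad \langle T_n,\beta\rangle\leq1+\frac2n.
\end{equation}
In particular, $T_n$ has mass at most $5$ and the sequence $(T_n)_n$ is relatively compact.

\begin{lemma} \label{l:limit}
Every limit value of $(T_n)_n$ has the form $\Pi^*(\nu)$, where $\nu$ is a positive measure supported by the compact set $W\cap\pi^{-1}(\Mand)$ and $\pi_*(\nu)=m$.
\end{lemma}

\proof
Let $T=\lim T_{n_j}$. By \eqref{e:Tn} and Lemma \ref{l:vertical}, we have $T=\Pi^*(\nu)$, where the measure $\nu=\lim\Pi_*(T_{n_j}\wedge\beta)$ has mass at most $1$. The restrictions of all these measures to $\CC^2$ are supported by $W$.

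Let $\chi$ be a smooth function with compact support in $\CC$. On $W$, the function $\chi(c)$ agrees with a smooth function with compact support in $\CC^2$. We can thus pass to the limit in Proposition \ref{p:curve}(2), and Lemma \ref{l:Green} yields
$$\int_{\CC^2}\chi(c)\,d\nu=\lim_{j\to\infty}\frac2{n_j}\sum_{k=1}^{n_j}\int_\CC\varphi_k\,\ddc\chi=\int_\CC2g_c(0)\,\ddc\chi=\langle m,\chi\rangle.$$
So the restriction of $\nu$ to $\CC^2$ projects to $m$. This restriction is then supported by $W\cap\pi^{-1}(\Mand)$ and already has mass $1$. Hence $\nu$ has no mass on the line at infinity.
\endproof

\begin{proof}[{\bf End of the proof of Theorem \ref{t:lines}}]
Let $T=\lim T_{n_j}$ be a limit value. By a diagonal extraction, we may assume that $T_{n_j-N}$ converges for every $N\geq0$. Write its limit as $\Pi^*(\nu_N)$, with $\nu_N$ as in Lemma \ref{l:limit}.

On $U_1:=\Pi^{-1}(\CC\times\CC^*)$, the map $\widehat F$ is the lift of a local biholomorphism, so it is itself locally biholomorphic and preserves tangency. Since $Z_n=F^{-1}(Z_{n-1})$, we have $[\widehat Z_n]=\widehat F^*[\widehat Z_{n-1}]$ on $U_1$, that is,
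$$T_n=\frac{n-1}{2n}\,\widehat F^*(T_{n-1}) \quad\text{on } U_1.$$
Pull-back by a local biholomorphism is continuous on currents. Taking $n=n_j-N$ and using $\Pi\circ\widehat F=F\circ\Pi$, we obtain in the limit
$$\Pi^*(\nu_N)=\tfrac12\widehat F^*\Pi^*(\nu_{N+1})=\Pi^*\big(\tfrac12F^*(\nu_{N+1})\big) \quad\text{on } U_1.$$
So $\nu_N=\frac12F^*(\nu_{N+1})$ on $\{z\neq0\}$. Proposition \ref{p:unique} gives $\nu_0=\mu$. Thus $\Rc$ is the only limit value of $(T_n)_n$.
\end{proof}

\begin{proof}[{\bf End of the proof of Theorem \ref{t:main}}]
We now let the line $L=\{z=ac+b\}$ vary and write $Z_n(L)$ for $Z_n$. Let $U_n\subset X$ be the Zariski open set lying over $\{(c,z)\in\CC^2\;\colon\;(p_c^n)'(z)\neq0\}$. On $U_n$, the map $\widehat F^n$ is locally biholomorphic. So $\check\Pi\circ\widehat F^n:U_n\to\check\PP^2$ is a submersion, and its fiber over $L$ is $\widehat{Z_n(L)}\cap U_n$. For almost every $L$, this fiber omits only finitely many points of $\widehat{Z_n(L)}$, by the remark following Lemma \ref{l:disc}.

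Recall that $\beta^2=\check\Pi^*(\omega_\FS^2)$. For every smooth $(1,1)$-form $\psi$ on $X$, Fubini's theorem gives
$$\Big\langle\frac2{n2^n}(\widehat F^n)^*(\beta^2),\psi\Big\rangle=\int_{L\in\check\PP^2}\Big(\frac2{n2^n}\int_{\widehat{Z_n(L)}}\psi\Big)\,\omega_\FS^2(L).$$
By \eqref{e:Tn}, the integrand is bounded almost everywhere by a constant which depends only on $\psi$. By Theorem \ref{t:lines}, it tends to $\langle\Rc,\psi\rangle$ for almost every $L$. As $\omega_\FS^2$ is a probability measure, dominated convergence shows that $\frac2{n2^n}(\widehat F^n)^*(\beta^2)$ tends to $\Rc$. Together with Proposition \ref{p:reduction}, this proves the theorem.
\end{proof}

\end{document}
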